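\documentclass[10pt,aps,prb,onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\IPR}{\mathrm{IPR}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\begin{document}

\title{Impurity-induced localization across the full spectrum of tight-binding lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local defect can bind an electron, and it also rearranges a finite fraction of the other eigenstates of a finite crystal. We determine how much localization results. For a periodic hypercubic lattice with $N=L^d$ sites and $r$ impurities of arbitrary positions and strengths, we prove that the inverse participation ratios (IPRs) of all eigenstates add up to at most $C_d\,r\ln^2(2N/r)$. The bound is optimal up to the logarithm, which we remove in two dimensions. With a single impurity, almost all eigenstates are therefore fully extended in every dimension. For $d\le3$ we also prove that no state inside the band has weight above $C/L$ on any site, and that this order is attained. Finally, we obtain the IPR of the bound state up to constant factors for all sizes and positive strengths, together with its exact scaling functions. In three dimensions the critical state has $\IPR\propto L^{-2}$ and multifractal exponents $\tau(q)=\min\{3(q-1),q\}$, and the bulk states next to the band edge share these exponents.
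\end{abstract}
\maketitle

\section{Introduction}

Localization transitions separate quantum states that fill a sample from states confined to a small part of it. The standard example is the Anderson transition, which is driven by extensive disorder \cite{Anderson}. The standard diagnostic is the inverse participation ratio (IPR), whose dependence on the linear size $L$ distinguishes extended, localized and multifractal states \cite{Evers}.

The same questions arise for a single impurity. Its bound state is governed by the Koster--Slater equation \cite{Koster,Economou}. On an infinite lattice this state exists at every strength in one and two dimensions, and above a threshold fixed by Watson's integral in three \cite{Watson}. The finite-size energies are known from work on quantum search \cite{Childs} and on scattering in a box \cite{Luscher,Beane}, and the ring has been solved completely \cite{Acharya,Roy}. Khan \emph{et al.} \cite{Khan} recently studied the IPR of the bound state on periodic lattices. From numerical data they inferred critical windows of the impurity strength, $1.2\lesssim\ve_0\lesssim1.6$ in 2D and $4.1\lesssim\ve_0\lesssim4.6$ in 3D. They also stated, without a derivation, that the bulk states remain extended.

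For $d\ge2$ this last statement is a delicate one. The scattered states depend on the clean spectrum at the scale of its mean spacing $L^{-d}$, and the clean levels are sums of roots of unity. Their exact degeneracies have been analyzed \cite{Xie}, but no polynomial lower bound is known for nonzero sums of five or more roots of unity \cite{Myerson,Habegger,Cheng}. The closest rigorous results that we know concern a point scatterer in the continuum \cite{Seba}. They include equidistribution in position \cite{Rudnick,Yesha}, non-Gaussian fourth moments in 2D \cite{Kurlberg}, and multifractality in momentum space \cite{Keating}. These results rest on the arithmetic of a quadratic dispersion and do not bound the IPR on a lattice.

In this work, we bound the localization of the whole spectrum. Our main result, Eq.~(\ref{eq:main}), says that each impurity adds at most a squared logarithm to the bound on the total IPR, in every dimension and whatever its strength. For one impurity the mean IPR is thus $L^{-d}$ up to a factor $\ln^2L$, and exactly of order $L^{-d}$ for $d\le2$. We complement this with an optimal bound on every individual bulk state for $d\le3$, and with the scaling laws of the bound-state IPR. These laws show that the critical windows of Ref.~\cite{Khan} close as $L\to\infty$, and that criticality in 3D is not confined to the bound state. All results are analytical.

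Section~\ref{sec:model} defines the model. Section~\ref{sec:total} proves the bound on the total IPR. Section~\ref{sec:single} treats individual states in one, two and three dimensions, and the final section lists open questions.

\section{The Model}\label{sec:model}

We consider one spinless electron on $(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$, $N=L^d$ sites and unit hopping:
\begin{equation}
H=H_0+V,\qquad H_0=\sum_{\langle x,x'\rangle}\big(|x\rangle\langle x'|+|x'\rangle\langle x|\big).
\end{equation}
The plane waves $|k\rangle$, with $k\in(2\pi/L)\mathbb Z^d\cap(-\pi,\pi]^d$, have energies $e_k=2\sum_j\cos k_j$. The single-impurity model is $V=\ve_0|0\rangle\langle0|$ with $\ve_0\ne0$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$, and $a\asymp b$ means $cb\le a\le Cb$.

Let $\|\cdot\|_p$ be the $\ell^p$ norm over sites. The moments of a normalized state are $P_q=\sum_x|\psi(x)|^{2q}$, and $\IPR=P_2$. For $q\ge1$,
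\begin{equation}
N^{1-q}\le P_q\le\|\psi\|_\infty^{2(q-1)}.\label{eq:holder}
\end{equation}
Writing $P_q=L^{-\tau(q)+o(1)}$, we distinguish three kinds of state:
\begin{itemize}
\item Extended states have $\tau(q)=d(q-1)$.
\item Localized states have $\tau(q)=0$.
\item Critical, or multifractal, states have a nonlinear $\tau(q)$.
\end{itemize}

For a single impurity the eigenvalue equation reads $(E-H_0)\psi=\ve_0\psi(0)\delta_0$. A state with $\psi(0)=0$ is called dark and is an eigenstate of $H_0$. A state with $\psi(0)\ne0$ is called bright. Projection on $|k\rangle$ shows that a bright state has $E\ne e_k$ for all $k$ and is proportional to the Green's function \cite{Koster},
\begin{equation}
G_E(x)=\frac1N\sum_k\hat G(k)e^{ik\cdot x},\qquad \hat G(k)=\frac1{E-e_k},\qquad \ve_0G_E(0)=1.\label{eq:green}
\end{equation}
There is one bright state between any two consecutive distinct clean levels, and one outside the clean spectrum. For $\ve_0>0$ the latter is the bound state, whose energy we write as $E=2d+m^2$ with $m>0$. We call every eigenstate with $|E|\le2d$ a bulk state.

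We will use Parseval's identity and the Hausdorff--Young inequality,
\begin{equation}
\|G_E\|_2^2=\frac1N\sum_k\hat G(k)^2=-\partial_EG_E(0),\qquad
\|G_E\|_{2q}\le\Big(\frac1N\sum_k|\hat G(k)|^p\Big)^{1/p},\label{eq:HY}
\end{equation}
where $q\ge1$ and $p=2q/(2q-1)$. The inequality holds for arbitrary Fourier coefficients.

\section{The Total Inverse Participation Ratio}\label{sec:total}

Let $d\ge1$, let $V$ be any Hermitian matrix of rank at most $r$ with $1\le r\le N$, and let $\psi_1,\dots,\psi_N$ be any orthonormal eigenbasis of $H$, with energies $E_n$. Our main result is
\begin{equation}
\sum_{n=1}^N\IPR(\psi_n)\le\sum_{n=1}^N\|\psi_n\|_\infty^2\le C\,r\ln^2\frac{2N}{r}.\label{eq:main}
\end{equation}
On the square lattice we prove in addition that
\begin{equation}
\sum_{n=1}^N\IPR(\psi_n)\le C\,r\qquad(d=2).\label{eq:main2}
\end{equation}
The factor $r$ is necessary. If $r$ sites carry sufficiently large and well separated potentials, then $r$ eigenstates have an IPR close to one.

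For a single impurity, Eq.~(\ref{eq:main}) places the mean IPR between $L^{-d}$ and $CL^{-d}\ln^2L$, uniformly in $\ve_0$. By Markov's inequality, all but a fraction $C/\ln L$ of the states obey $|\psi(x)|^2\le L^{-d}\ln^3L$ at every site. These states are extended by Eq.~(\ref{eq:holder}).

The proof has two parts. We first reduce the problem to counting nearly degenerate clean levels, and then we count them.

\subsection{The Mixing of Plane Waves}

The matrix $U_{nk}=\langle\psi_n|k\rangle$ is unitary, and $\|\psi_n\|_\infty\le N^{-1/2}\sum_k|U_{nk}|$. We first show that little weight leaks out of any energy window. For every interval $I$ of length $\ell$ and center $e_I$,
\begin{equation}
\sum_{k:\,e_k\in I}\ \sum_{n:\,|E_n-e_I|\ge\ell}|U_{nk}|^2\le\frac{4r}{3}.\label{eq:leak}
\end{equation}
The argument is the standard one for the singular values of matrices with low displacement rank \cite{Beckermann}. Let $Q$ be the block of $U$ in Eq.~(\ref{eq:leak}). Put $D_1=\mathrm{diag}(E_n-e_I)$ on its rows and $D_2=\mathrm{diag}(e_k-e_I)$ on its columns. Since $(E_n-e_k)U_{nk}=\langle\psi_n|V|k\rangle$, the matrix $W=D_1Q-QD_2$ has rank at most $r$. Iterating $Q=D_1^{-1}W+D_1^{-1}QD_2$ gives
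\begin{equation}
Q=\sum_{j=0}^{p-1}D_1^{-j-1}WD_2^{\,j}+D_1^{-p}QD_2^{\,p}.
\end{equation}
The sum has rank at most $pr$. The remainder has norm at most $2^{-p}$, because $\|Q\|\le1$, $\|D_1^{-1}\|\le1/\ell$ and $\|D_2\|\le\ell/2$. The $(pr+1)$th singular value of $Q$ is therefore at most $2^{-p}$. The squared singular values add up to at most $r\sum_{p\ge0}4^{-p}$, which proves Eq.~(\ref{eq:leak}).

Fix a resolution $0<\delta\le1$. Set $\ell_s=2^s\delta$, and let $S$ be the least integer with $\ell_S\ge4d$. We sort the pairs $(n,k)$ by their energy difference:
\begin{itemize}
\item A pair is resonant if $|E_n-e_k|<2\delta$.
\item It is of class $s$, with $0\le s<S$, if $2\ell_s\le|E_n-e_k|<4\ell_s$.
\item It is of class $S$ if $|E_n-e_k|\ge2\ell_S$.
\end{itemize}
For each $s$, partition the real line into half-open intervals $I$ of length $\ell_s$, and let $\nu(I)$ be the number of $k$ with $e_k\in I$. At fixed $n$, the pairs of class $s$ involve at most nine intervals. Each such pair has $|E_n-e_I|\ge\ell_s$. The Cauchy--Schwarz inequality and Eq.~(\ref{eq:leak}) then give
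\begin{equation}
\sum_n\Big(\sum_{k:\ \text{class }s}|U_{nk}|\Big)^2\le9\sum_I\nu(I)\,\frac{4r}3=12\,rN.\label{eq:far}
\end{equation}

For the resonant pairs define
\begin{equation}
M(\delta)=\#\{(k,k'):|e_k-e_{k'}|\le\delta\}.
\end{equation}
Two momenta resonant with the same $n$ differ in energy by less than $4\delta$. By the Cauchy--Schwarz inequality and $\sum_n|U_{nk}|^2=1$,
\begin{equation}
\sum_n\Big(\sum_{k:\ \text{resonant}}|U_{nk}|\Big)^2\le\sum_{n,k}|U_{nk}|^2\,\#\{k':|e_{k'}-e_k|\le4\delta\}=M(4\delta).
\end{equation}
Adding the classes with Minkowski's inequality, we obtain
\begin{equation}
\Big(\sum_n\|\psi_n\|_\infty^2\Big)^{1/2}\le(S+1)\sqrt{12r}+\sqrt{M(4\delta)/N},\qquad S+1\le C\ln\frac2\delta.\label{eq:reduction}
\end{equation}
The resolution enters the first term only through its logarithm. We may therefore take $\delta$ to be any fixed power of $1/L$, far below the mean level spacing.

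\subsection{The Near-Degeneracies of the Clean Lattice}

We now show that there is an exponent $A=A(d)$ such that
\begin{equation}
M(L^{-A})\le CN.\label{eq:pairs}
\end{equation}
It suffices to treat large $L$. We use two published theorems. For $X\subset\mathbb R^p$, let $X^{\rm alg}$ be the union of the connected semialgebraic subsets of $X$ of positive dimension. The height of a rational point is the largest modulus of the numerators and denominators of its coordinates in lowest terms.
\begin{itemize}
\item \emph{Habegger's theorem} (Theorem 2 of Ref.~\cite{Habegger}). Let $X$ be closed and definable in a polynomially bounded o-minimal structure. An example is the zero set in $[0,1]^p$ of a real-analytic function on $\mathbb R^p$. For each $\beta>0$ there are $C_0$ and $\gamma\in(0,1]$ with the following property. If $b\ge1/\gamma$ and $T\ge1$, then all but at most $C_0T^\beta$ of the rational points of height at most $T$ that lie closer than $T^{-b}$ to $X$ lie closer than $T^{-\gamma b}$ to $X^{\rm alg}$.
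\item \emph{Ax's theorem} \cite{Ax}. If $y_1,\dots,y_j\in t\,\mathbb C[[t]]$ are linearly independent over $\mathbb Q$, then $\mathbb C(y_1,\dots,y_j,e^{y_1},\dots,e^{y_j})$ has transcendence degree at least $j+1$ over $\mathbb C$. In particular, if the $y_i$ are algebraic functions of $t$, then the $e^{y_i}$ are algebraically independent over $\mathbb C$.
\end{itemize}
The idea of applying these tools to small sums of roots of unity is due to Habegger \cite{Habegger,Periods}. Here they yield an approximate form of Mann's theorem on vanishing sums \cite{Mann}.

\emph{Splitting property.} Fix $\beta=1/(2d)$. For each $p\le4d$ there is an exponent $A_p\ge2$ and, for each large $L$, a nonempty set $R_p$ of at most $CL^\beta$ complex numbers with the following property. Any family of at most $p$ roots of unity of order dividing $2L$, whose sum has modulus at most $L^{-A_p}$, can be partitioned into blocks such that
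\begin{itemize}
\item the sum over each block has modulus at most $L^{-2}$;
\item the ratio of any two members of a block lies in $R_p$.
\end{itemize}

We argue by induction on $p$. The case $p=1$ is vacuous, with $A_1=2$ and $R_1=\{1\}$. For $p\ge2$ let
\begin{equation}
F(x)=1+\sum_{l=1}^{p-1}e^{2\pi ix_l},\qquad X=\{x\in[0,1]^{p-1}:F(x)=0\}\ne\emptyset.
\end{equation}

We first check that at every point of $X^{\rm alg}$ some nonempty proper subsum of $F$ vanishes. By the curve selection lemma, such a point is the endpoint of a nonconstant arc $x(t)$ in $X$ whose coordinates are analytic algebraic functions. Fix an interior parameter $t_1$, and choose a basis $y_1,\dots,y_j$ of the free abelian group generated by the functions $2\pi i[x_l(t)-x_l(t_1)]$. Then $F(x(t))$ is a Laurent polynomial in the $e^{y_i}$ that vanishes identically. By Ax's theorem its constant term is zero. That term is $1+\sum_{l\in J}e^{2\pi ix_l}$, where $J$ lists the coordinates that are constant on the arc. It is a proper subsum because the arc is not constant.

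The \L{}ojasiewicz inequality gives $\mathrm{dist}(x,X)\le C|F(x)|^a$ on the cube, for some $a>0$. Take $b=(A_{p-1}+1)/\gamma$, and choose $A_p\ge A_{p-1}+1$ with $aA_p>b$. Families with fewer than $p$ members are covered by the induction hypothesis.

Given a family with $p$ members, divide it by its last member. This gives a rational point $x$ of height at most $T=2L$ with $|F(x)|\le L^{-A_p}$, so $\mathrm{dist}(x,X)<T^{-b}$ for large $L$. There are two cases.
\begin{itemize}
\item If $x$ is one of the $C_0T^\beta$ exceptions in Habegger's theorem, we take the whole family as one block. We define $R_p$ by adding the ratios of all these exceptional families to $R_{p-1}$.
\item Otherwise $x$ is within $L^{-A_{p-1}-1}$ of $X^{\rm alg}$. A proper subsum and its complement then both have modulus at most $CL^{-A_{p-1}-1}\le L^{-A_{p-1}}$. The induction hypothesis applies to each.
\end{itemize}
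This proves the splitting property.

Now take $A=A_{4d}$ and $R=R_{4d}$. The difference
\begin{equation}
e_k-e_{k'}=\sum_{j=1}^d\big(e^{ik_j}+e^{-ik_j}-e^{ik'_j}-e^{-ik'_j}\big)
\end{equation}
is a sum of $4d$ roots of unity of order dividing $2L$. Each of the $2d$ variables $k_j,k'_j$ supplies two terms. There are boundedly many partitions of the terms into blocks, so we may fix one. Every block has at least two terms, since its sum is small.

Join two variables when they have terms in a common block. In each connected component of this graph, fixing one variable leaves at most $|R|$ choices for each of the others in turn. Call a component pinned if some block contains both terms of one of its variables. That variable, say $k_j$, satisfies $e^{2ik_j}\in R$ and has at most $2|R|$ values. An unpinned component has at least two variables, so there are at most $d$ unpinned components.

If there are at most $d-1$ of them, the number of solutions is at most $CL^{d-1}|R|^{2d}\le CL^d$. If there are exactly $d$, each has two variables and every block has exactly two terms. Two roots of unity of order dividing $2L$ whose sum has modulus at most $L^{-2}$ are exactly opposite. One variable of each component then determines the other, leaving at most $L^d$ solutions. This proves Eq.~(\ref{eq:pairs}).

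We can now complete the proof of Eq.~(\ref{eq:main}). If $r\le N/L$, take $4\delta=L^{-A}$ in Eq.~(\ref{eq:reduction}) and use $\ln L\le\ln(2N/r)$. If $r>N/L$, take $\delta=(r/N)^2$. At most $C(1+L\sqrt\delta)$ values of $k_1$ place $2\cos k_1$ in a given interval of length $8\delta$. Hence $M(4\delta)/N\le C(N/L+r)\le Cr$, and Eq.~(\ref{eq:main}) follows again.

By the Cauchy--Schwarz inequality, Eq.~(\ref{eq:pairs}) also shows that there are at least $N^2/M(0)\ge cN$ distinct clean levels. The bright states of a single impurity thus form a finite fraction of the spectrum, and almost all of them are extended.

\subsection{The Square Lattice}

To prove Eq.~(\ref{eq:main2}) we use the curvature of the Fermi line. Let $\Lambda(I)$ be the largest IPR of a normalized superposition of plane waves with $e_k\in I$, or zero if there are none. Always $\Lambda(I)\le\nu(I)/N$.

Take $\delta=r/N$, and split each $\psi_n$ by classes and intervals as above. A piece in $I$ of squared norm $w\le1$ has $\|\cdot\|_4^4\le\Lambda(I)w$. Summed over $n$, the weights $w$ are at most $4r/3$ for each class and at most $\nu(I)$ for the resonant pairs. Minkowski's inequality gives
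\begin{equation}
\Big(\sum_n\IPR(\psi_n)\Big)^{1/4}\le C\sum_{s=0}^S\Big(r\sum_{|I|=\ell_s}\Lambda(I)\Big)^{1/4}+C\Big(\sum_{|I|=\delta}\nu(I)\Lambda(I)\Big)^{1/4}.\label{eq:four}
\end{equation}

Let $\rho$ denote distance to the singular energies $\{0,\pm4\}$. For an interval in the band with length $\ell\le\rho=\rho(I)$, we claim that
\begin{equation}
N\Lambda(I)\le C\big(1+L\ell\rho^{-1/2}\big)\big(1+L\ell^{1/2}\rho^{-3/4}\big).\label{eq:zyg}
\end{equation}
We follow Zygmund's counting argument \cite{Zygmund}. Put $a=(k_1+k_2)/2$ and $b=(k_1-k_2)/2$, so that $a,b\in(\pi/L)\mathbb Z$ and $e_k=4\cos a\cos b$. A shift of $k$ by $(\pi,\pi)$ preserves this grid and reverses the energy, so we may assume $E=\inf I>0$. The momenta then lie in eight symmetric sectors, and it suffices to treat $0\le b\le a<\pi/2$.

In this sector the Fermi line is $a=h(b)=\arccos(E/4\cos b)$. It obeys $h'=-\tan b/\tan h$, whence $h''\le-\cot h\le-E/4$. A momentum with $e_k\in I$ has $\cos^2b\ge E/4$ and $\sin^2a\ge1-e_k/4$, so
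\begin{equation}
0\le h(b)-a\le\frac{\ell}{\sqrt{E(4-e_k)}}\le C\ell\rho^{-1/2}.
\end{equation}
Fix the sum $k+k'$ of two such momenta. This fixes $b+b'$, and it fixes $h(b)+h(b')$ to within $C\ell\rho^{-1/2}$. By concavity, $b$ lies in at most two intervals of length $C\ell^{1/2}\rho^{-3/4}$. The number of representations of $k+k'$ is therefore bounded by the right side of Eq.~(\ref{eq:zyg}). The claim follows by applying the Cauchy--Schwarz inequality to the Fourier coefficients of $\psi^2$.

We also need a level count. At most $CL$ momenta have $\rho(e_k)=0$, and for $0<t\le1$,
\begin{equation}
\#\{k:0<\rho(e_k)\le t\}\le CNt\ln(2/t).\label{eq:count}
\end{equation}
Near $\pm4$ this follows from the quadratic dispersion. Near $0$, write $\pi/2-|a|=\pi j/2L$ and $\pi/2-|b|=\pi j'/2L$ with integers $1\le j,j'\le L$. Then $e_k\ge4jj'/L^2$, and counting the pairs with $jj'\le tL^2$ gives Eq.~(\ref{eq:count}).

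Consider the last sum in Eq.~(\ref{eq:four}). Intervals with $\rho\ge\delta$ have $N\Lambda\le Cr\rho^{-3/4}$, and by Eq.~(\ref{eq:count}) they contribute at most $Cr$. The others contribute at most $C[L+r\ln(2N/r)]^2/N\le Cr$.

For the classes, set $\mu=\sqrt{\ell_s}+1/(L\sqrt{\ell_s})$ and suppose first that $\mu\le1/4$. Intervals with $\rho\ge\sqrt\mu$ contribute at most $C\mu^{-5/8}\mu$ to $\sum_I\Lambda(I)$, by Eq.~(\ref{eq:zyg}). The others contribute at most $C[1/L+\sqrt\mu\ln(2/\mu)]$, by Eq.~(\ref{eq:count}). Hence $\sum_I\Lambda(I)\le C\mu^{3/8}$. For $\mu>1/4$ this holds trivially. Since the $\ell_s$ form a geometric sequence between $L^{-2}$ and $16$, the sum of $\mu^{3/32}$ over $s$ is bounded. This proves Eq.~(\ref{eq:main2}).

\section{The Impurity-induced Localization}\label{sec:single}

We turn to individual states of the single-impurity model. For $d\le3$ and any real $\ve_0\ne0$, we show that every normalized bulk state satisfies
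\begin{equation}
\IPR\le\|\psi\|_\infty^2\le C/L.\label{eq:every}
\end{equation}
The bound on $\|\psi\|_\infty^2$ has the optimal order in each of the three dimensions. For the bound state we take $\ve_0>0$. When $L$ is even, the sublattice transformation carries those results over to $\ve_0<0$.

\subsection{The 1D Impurity Lattice}

The bound state of the ring is known \cite{Roy}. It is $\psi(x)\propto\cosh\kappa(x-L/2)$ for $0\le x\le L$, with $\ve_0=2\sinh\kappa\tanh(\kappa L/2)$. We record two estimates that also serve in higher dimensions.

Suppose that $f(x+1)+f(x-1)=\lambda f(x)$ for $x\ne0$, with $\lambda$ real and $|\lambda|\le2+L^{-2}$. On the segment $0\le x\le L$ the recursion implies
\begin{equation}
f(x)=2T_j(\lambda/2)f(x\pm j)-f(x\pm2j),
\end{equation}
where $T_j$ is a Chebyshev polynomial and $|T_j(\lambda/2)|\le\cosh(j/L)$. Choose the sign that points away from the nearer end, square, and average over $1\le j\le L/4$. The result is
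\begin{equation}
|f(x)|^2\le(C/L)\|f\|_2^2.\label{eq:prop}
\end{equation}
This proves Eq.~(\ref{eq:every}) for $d=1$. At most one state lies outside the band, so the total IPR of the ring is bounded.

If instead $|\lambda|=2\cosh\kappa>2+L^{-2}$, the Neumann series shows that the ring Green's function $g_\lambda$ obeys $|g_\lambda(x)|\le g_{|\lambda|}(x)$. Therefore
\begin{equation}
|g_\lambda(x)|\le\frac{\coth(\kappa L/2)}{2\sinh\kappa}\le C\big(|\lambda|-2+L^{-2}\big)^{-1/2}.\label{eq:evan}
\end{equation}

\subsection{The 2D Impurity Lattice}

For all $L$ and all $\ve_0>0$, the bound state obeys
\begin{equation}
\IPR\asymp L^{-2}+e^{-4\pi/\ve_0}.\label{eq:2Dlaw}
\end{equation}
If $L\to\infty$ at fixed $w=32L^2e^{-4\pi/\ve_0}$, then
\begin{equation}
L^2\,\IPR\to\frac{\int_{[0,1]^2}\Gamma^4}{\big(\int_{[0,1]^2}\Gamma^2\big)^2},\qquad
\Gamma(\xi)=\sum_{\bn\in\mathbb Z^2}K_0(y|\xi+\bn|),\qquad
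\ln\frac{y^2}w=2\sum_{\bn\ne0}K_0(y|\bn|).\label{eq:2Dscal}
\end{equation}
Here $K_0$ is the modified Bessel function, and the last equation determines $y>0$ uniquely. On the infinite lattice,
\begin{equation}
\IPR\simeq\frac{56\,\zeta(3)}{\pi}\,e^{-4\pi/\ve_0}\qquad(\ve_0\to0).\label{eq:2Damp}
\end{equation}
The change of behavior thus occurs at $\ve_0\simeq2\pi/\ln L$, which drifts to zero. The weak-coupling decay length $e^{2\pi/\ve_0}/\sqrt{32}$ is about $33$ sites at $\ve_0=1.2$ and $9$ sites at $\ve_0=1.6$. This is consistent with the window of Ref.~\cite{Khan} being a finite-size crossover.

To derive these laws we compare $G_E$ with the infinite-lattice function $G_E^\infty$, treating $d=2$ and $d=3$ together. Let $h_t(x)=e^{-2t}I_x(2t)\ge0$ be the heat kernel on $\mathbb Z$. Its Fourier integral gives $h_t(0)\le Ct^{-1/2}$ and, after two integrations by parts, $h_t(x)\le C\sqrt t/x^2$. Put $a(s)=L\sum_{j\in\mathbb Z}h_{L^2s}(jL)$ and $b(s)=Lh_{L^2s}(0)$. For $m=y/L$,
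\begin{equation}
L^{d-2}\big[G_E(0)-G^\infty_E(0)\big]=\int_0^\infty e^{-y^2s}\big[a(s)^d-b(s)^d\big]ds.\label{eq:image}
\end{equation}
Since $b\le Cs^{-1/2}$ and $0\le a-b\le Cs^{1/2}$, the bracket lies between $0$ and $C(s^{-1/2}+s^{3/2})$. Hence Eq.~(\ref{eq:image}) lies in $[0,C]$ for $y\ge1$.

As $L\to\infty$, $b(s)\to(4\pi s)^{-1/2}$ and $a(s)\to(4\pi s)^{-1/2}\sum_je^{-j^2/4s}$. By dominated convergence, Eq.~(\ref{eq:image}) at fixed $y>0$ tends to
\begin{equation}
\frac1{2\pi}\sum_{\bn\ne0}K_0(y|\bn|)\quad(d=2),\qquad
\sum_{\bn\ne0}\frac{e^{-y|\bn|}}{4\pi|\bn|}\quad(d=3).\label{eq:imagelim}
\end{equation}
These are the familiar image sums of finite-volume scattering theory \cite{Luscher,Beane}.

In 2D, $G_E^\infty(0)=(4\pi)^{-1}\ln(32/m^2)+o(1)$ as $m\to0$ \cite{Economou}, and $\hat G(k)\asymp(m^2+|k|^2)^{-1}$. Equation~(\ref{eq:2Dlaw}) follows from three cases.

For $1/L\le m\le1$, Eqs.~(\ref{eq:green}) and (\ref{eq:image}) give $m^2\asymp e^{-4\pi/\ve_0}$. Equation~(\ref{eq:HY}) gives $\|G_E\|_2^2\asymp m^{-2}$ and $\|G_E\|_4^4\le Cm^{-2}$. The matching lower bound comes from keeping only momenta of length at most $m$ in the positive sum
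\begin{equation}
\|G_E\|_4^4=N^{-3}\sum_{k,k',k''}\hat G(k)\hat G(k')\hat G(k'')\hat G(k+k'+k'').\label{eq:conv}
\end{equation}
Thus $\IPR\asymp m^2$.

For $m<1/L$, the term $k=0$ fixes the order of both sums in Eq.~(\ref{eq:HY}) with $q=2$, so $\IPR\asymp L^{-2}$. Monotonicity of $G_E(0)$ gives $e^{-4\pi/\ve_0}\le CL^{-2}$.

For $m>1$, we have $\ve_0>1$ and $\psi(0)\ge m^2/(m^2+4d)$. Hence $\IPR\asymp1$, in any dimension.

Next we take the scaling limit. Equation~(\ref{eq:imagelim}) and monotonicity show that $mL$ converges to the root $y$ in Eq.~(\ref{eq:2Dscal}). The coefficients $L^{-2}\hat G(2\pi\bn/L)$ then converge in $\ell^{4/3}$ and $\ell^2$, by dominated convergence, to $(y^2+4\pi^2|\bn|^2)^{-1}$. These are the Fourier coefficients of $\Gamma/2\pi$. By Eq.~(\ref{eq:HY}) we may truncate to finitely many modes with uniformly small error. The lattice sums are then Riemann sums, and Eq.~(\ref{eq:2Dscal}) follows.

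On the infinite lattice the same argument, with $k$ rescaled by $m$, gives
\begin{equation}
\frac{\IPR}{m^2}\to\frac{2\pi\int_0^\infty tK_0(t)^4dt}{\big(2\pi\int_0^\infty tK_0(t)^2dt\big)^2}=\frac{7\zeta(3)}{4\pi},
\end{equation}
where the two Bessel moments equal $7\zeta(3)/8$ and $1/2$ \cite{Bailey}. With $m^2\simeq32e^{-4\pi/\ve_0}$, this is Eq.~(\ref{eq:2Damp}).

We now prove the bulk bound (\ref{eq:every}), again starting with $d=2$ or $3$. A Fourier transform in the last $d-1$ coordinates reduces the lattice to rings with energies $\lambda=E-e_{k'}$, where $k'=(k_2,\dots,k_d)$ and $e_{k'}=2\sum_{j\ge2}\cos k_j$. By Eq.~(\ref{eq:prop}) and Parseval's identity, the rings with $|\lambda|\le2+L^{-2}$ together contribute at most $CL^{-1/2}$ to $|\psi(x)|$. A dark state has no other components. For a bright state, Eq.~(\ref{eq:evan}) gives
\begin{equation}
\|\psi\|_\infty\le\frac C{\sqrt L}+\frac{C\,J(E)}{\|G_E\|_2},\qquad
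J(E)=1+\sum_\pm\int\frac{\mathcal D_{d-1}(e)\,de}{(|E\pm2-e|+L^{-2})^{1/2}},\label{eq:slice}
\end{equation}
where $\mathcal D_{d-1}$ is the clean density of states in $d-1$ dimensions. Replacing the average over $k'$ by an integral costs only a constant. Indeed, the summand is at most $L$ and has at most four monotone pieces in each component of $k'$.

To bound $\|G_E\|_2$ from below, write $E=2d\cos\theta$ with $0\le\theta\le\pi$, and put $\sigma=\sin\theta+1/L$. At least $c(L\sigma)^{d-1}$ vectors $k'$ have all components within $\frac1{10}\sin\theta+\pi/L$ of $\theta$. For each of them, $|\lambda-2\cos\theta|\le\sin^2\theta+CL^{-2}$. Since $\sin^2\theta\le2-2|\cos\theta|$, such a $\lambda$ is within $CL^{-2}$ of some $2\cos\theta'$ with $\theta'$ real and $\sin^2\theta'\le2\sin^2\theta$. The momentum $k_1$ nearest to $\theta'$ then gives $|E-e_k|\le C\sigma/L$. Keeping only these terms in Eq.~(\ref{eq:HY}),
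\begin{equation}
\|G_E\|_2^2\ge cL\sigma^{d-3}.\label{eq:lower}
\end{equation}

In 2D we need a better bound for $|E|\le1$. At fixed $K=k_1+k_2\in[0,\pi]$ we have $e_k=b\cos(k_1-K/2)$, with $b=4\cos(K/2)$. Successive values of $b$ differ by at most $4\pi/L$. At least $c(L|E|+1)$ of them therefore lie in $[\,|E|,2|E|+8\pi/L]$. Each supplies a momentum with $|E-e_k|\le\pi b/L$, so $\|G_E\|_2^2\ge cL/(|E|+1/L)$.

With $u=\rho(E)+L^{-2}$, the two lower bounds give $\|G_E\|_2^2\ge cLu^{-1/2}$ throughout the band. Since $\mathcal D_1(e)=1/(\pi\sqrt{4-e^2})$, we also have $J(E)\le C\ln(2+1/u)$. Equation~(\ref{eq:slice}) now proves Eq.~(\ref{eq:every}) for $d=2$.

The order $1/L$ is attained for even $L$. The function equal to $(-1)^{x_1}/\sqrt L$ on the line $x_2=x_1+1$, and zero elsewhere, is a dark state with $E=0$ and $\IPR=1/L$.

\subsection{The 3D Impurity Lattice}

The bulk bound follows at once in 3D. Since $\mathcal D_1\in L^{3/2}(\mathbb R)$, Young's inequality gives $\mathcal D_2=\mathcal D_1*\mathcal D_1\in L^3(\mathbb R)$. H\"older's inequality then gives $J(E)\le C$, and Eqs.~(\ref{eq:slice}) and (\ref{eq:lower}) yield Eq.~(\ref{eq:every}).

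The band-edge Green's function, described as divergent in Ref.~\cite{Khan}, is finite. It fixes the threshold $\ve_c=1/G_6^\infty(0)\approx3.957$ \cite{Watson,Economou}. Put $\Delta=1/\ve_c-1/\ve_0$ and $\Delta_\pm=\max(\pm\Delta,0)$. For all $L$ and all $\ve_0>0$, the bound state obeys
\begin{equation}
\IPR\asymp\frac1{L^3}+\frac1{L^2}\,\frac{(1+L\Delta_+)^2}{(1+L\Delta_-)^4}.\label{eq:3Dlaw}
\end{equation}
The critical window has width of order $1/L$. Below threshold there is a second scale, because the IPR falls to order $L^{-3}$ only when $|\Delta|\gtrsim L^{-3/4}$.

Inside the window the limit is exact. Define
\begin{equation}
Z(y^2)=-\frac y{4\pi}+\sum_{\bn\ne0}\frac{e^{-y|\bn|}}{4\pi|\bn|}\quad(y>0),\qquad
Z'(z)=-\sum_{\bn\in\mathbb Z^3}\frac1{(z+4\pi^2|\bn|^2)^2},
\end{equation}
where the second formula continues $Z$ meromorphically. This is L\"uscher's zeta function up to normalization \cite{Luscher,Beane}. Let $L\to\infty$ with $L\Delta\to v\in\mathbb R$. Each real root $z$ of $Z(z)=-v$ then corresponds to a bright state with $L^2(E-6)\to z$ and
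\begin{equation}
L^2\,\IPR\to\frac{\mathcal B}{Z'(z)^2},\qquad
\mathcal B=\sum_{x\in\mathbb Z^3}G_6^\infty(x)^4<\infty,\qquad
\tau(q)=\min\{3(q-1),\,q\}\quad(q\ge1).\label{eq:3Dscal}
\end{equation}
The unique positive root describes the bound state. The infinitely many negative roots describe bulk states, which are therefore critical as well. On the infinite lattice the transition is continuous:
\begin{equation}
\IPR\simeq\mathcal B\,(32\pi^2\Delta)^2\qquad(\ve_0\downarrow\ve_c).\label{eq:3Damp}
\end{equation}

We derive Eq.~(\ref{eq:3Damp}) first. Rescaling $k$ by $m$ gives $\|G^\infty_E\|_2^2\simeq1/(8\pi m)$. Integration over $E$ then gives $G_E^\infty(0)=1/\ve_c-m/4\pi+o(m)$, so $m\simeq4\pi\Delta$. Since $|k|^{-8/3}$ is locally integrable in 3D, the Hausdorff--Young inequality and dominated convergence give $\|G_E^\infty\|_4^4\to\mathcal B<\infty$. Equation~(\ref{eq:3Damp}) follows.

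For finite $L$, write $E=6+z/L^2$ and $Z_L(z)=L[G_E(0)-1/\ve_c]$. Equations~(\ref{eq:green}) and (\ref{eq:HY}) become
\begin{equation}
Z_L(z)=-L\Delta,\qquad -Z_L'(z)=\frac{\|G_E\|_2^2}L=\sum_k\frac1{[z+L^2(6-e_k)]^2}.\label{eq:ZL}
\end{equation}
Equation~(\ref{eq:imagelim}) gives $Z_L(z)\to Z(z)$ for $z>0$. The terms of $Z_L(z)-Z_L(1)$ and of $Z_L'(z)$ are $O(|\bn|^{-4})$, where $k=2\pi\bn/L$. Hence $Z_L\to Z$ and $Z_L'\to Z'$ locally uniformly away from the poles of $Z$. The function $Z$ decreases from $+\infty$ to $-\infty$ on $(0,\infty)$ and between any two consecutive poles. Each root of $Z(z)=-v$ is therefore a limit of roots of Eq.~(\ref{eq:ZL}), and $\|G_E\|_2^2/L\to|Z'(z)|$.

Along such a sequence $|\hat G(k)|\le C(|k|+1/L)^{-2}$, where the constant now depends on $z$. Split $\hat G$ with a continuous cutoff at $|k|\sim\eta$. By Eq.~(\ref{eq:HY}), the inner part has $\ell^4$ norm at most $C(\eta+1/L)^{1/4}$, and the same bound holds on the infinite lattice. For the outer part, Eq.~(\ref{eq:conv}) is a convergent Riemann sum. Letting $L\to\infty$ and then $\eta\to0$ gives $\|G_E\|_4^4\to\mathcal B$. This proves the limit in Eq.~(\ref{eq:3Dscal}).

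The same bound on $\hat G$, inserted in Eq.~(\ref{eq:HY}), gives
\begin{equation}
\|G_E\|_{2q}^{2q}\le C\times\begin{cases}L^{3-2q},&1\le q<3/2,\\ \ln^2L,&q=3/2,\\ 1,&q>3/2,\end{cases}
\end{equation}
with $C$ depending on $z$ and $q$. Division by $\|G_E\|_2^{2q}\asymp L^q$ bounds $P_q$ from above. The matching lower bounds are $P_q\ge N^{1-q}$ and $P_q\ge|\psi(0)|^{2q}$, where
\begin{equation}
L\,|\psi(0)|^2=\frac L{\ve_0^2\|G_E\|_2^2}\to\frac1{\ve_c^2|Z'(z)|}.
\end{equation}
This proves the formula for $\tau(q)$. Applied to a negative root, it also shows that the order $1/L$ in Eq.~(\ref{eq:every}) is attained at $\ve_0=\ve_c$.

It remains to prove Eq.~(\ref{eq:3Dlaw}). For $0<z\le L^2$, Eq.~(\ref{eq:ZL}) gives
\begin{equation}
-Z_L'(z)=\|G_E\|_2^2/L\asymp z^{-2}+(1+z)^{-1/2}.\label{eq:Zprime}
\end{equation}
The $k=0$ part of $G_E$ is the constant $1/(Lz)$, and the rest has bounded $\ell^4$ norm by Eq.~(\ref{eq:HY}). Conversely, $G_E(0)\ge1/13$, and Jensen's inequality gives $\|G_E\|_4^4\ge N(Lz)^{-4}$. Hence $\|G_E\|_4^4\asymp1+L^{-1}z^{-4}$, and
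\begin{equation}
\IPR\asymp\begin{cases}L^{-3}+z^4/L^2,&0<z\le1,\\ z/L^2,&1\le z\le L^2.\end{cases}
\end{equation}
Since $Z_L(1)$ is bounded, integrating Eq.~(\ref{eq:Zprime}) from $1$ to $z$ shows that $1+L\Delta_+\asymp\max(1,\sqrt z)$ and $1+L\Delta_-\asymp\max(1,1/z)$. This gives Eq.~(\ref{eq:3Dlaw}) for $z\le L^2$. For $z>L^2$ we have $m>1$ and $\IPR\asymp1$. In that range monotonicity and $\Delta\le1/\ve_c$ give $1+L\Delta_+\asymp L$ and $L\Delta_-\le C$, which completes the proof.

\section{Conclusions and Outlook}

We have shown that $r$ impurities can produce a total IPR of at most $Cr\ln^2(2N/r)$ in any dimension, and at most $Cr$ on the square lattice. A single impurity therefore leaves almost all eigenstates fully extended, whatever its strength. For $d\le3$ it localizes no bulk state, although exceptional bulk states can carry weight of order $1/L$ on one site. The bound state crosses over at $\ve_0\simeq2\pi/\ln L$ in 2D. In 3D it undergoes a continuous transition, and at the critical point it is multifractal together with the bulk states next to the band edge.

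Several questions remain open. We do not know whether the logarithm can be removed from the total IPR for $d\ge3$, and our proof gives no numerical value for the constant in Eq.~(\ref{eq:main}). In 3D, the largest IPR of a bulk state over all $\ve_0$ lies between $cL^{-2}$ and $CL^{-1}$, and we have not closed this gap. Finally, Eq.~(\ref{eq:reduction}) uses only that the clean eigenstates are plane waves in a bounded band. It extends Eq.~(\ref{eq:main}) to any other dispersion whose near-degeneracies obey the same counts.

\end{document}
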